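\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem \ref{#1}}
\newcommand{\propref}[1]{Proposition \ref{#1}}
\newcommand{\lemref}[1]{Lemma \ref{#1}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
We give a short proof of Xi Chen's theorem that the rational curves in the
primitive class of a general K3 surface have only nodes as singularities.
\end{abstract}

\title{Nodes of Rational Curves on K3 Surfaces}
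\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the following theorem of Xi Chen \cite{C2}.

\begin{thm}\label{T:NOD}
Let $g\ge 3$. On a general primitive K3 surface in $\BP^g$, every rational
curve in $|\CO(1)|$ is nodal.
\end{thm}

The theorem matters for enumeration. The formula of Yau and Zaslow \cite{Y-Z}
counts these curves with multiplicities, and a nodal curve has multiplicity
one \cite{B}. So on a general surface the formula is an actual count of
curves.

Chen settled the cases $g\le 9$ and $g=11$ in \cite{C1}, and all cases in
\cite{C2} by degenerating to a union of two rational surfaces. He then found
a simpler proof \cite{C3}, the simplest known to us, by specializing to the
elliptic K3 surface of Bryan and Leung \cite{B-L}. On that surface a rational
curve degenerates to a section plus some nodal fibers, and the problem is to
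understand the nearby curves around a fiber $E$ of multiplicity $m>1$. In
\cite{C3} this is done by building a tower of blowups along $E$, excluding
certain components from the intermediate ruled surfaces, classifying the
limits on the last one, and estimating $\delta$-invariants.

We use the same specialization, but none of these four steps. The limiting
curves are never classified, and the multiplicity $m$ does not appear in the
argument. In outline, the proof runs as follows.

Near $E$, the normalization of a nearby rational curve is a single disk
(\secref{sec1}). A disk lifts to the infinite cyclic cover of a neighborhood
of $E$, in which $E$ unwinds to a chain of $(-2)$-curves. We contract a long
piece of the chain and obtain a threefold
\[
uv=\prod_{j=1}^n\bigl(z-a_j(t)\bigr),
\]
where $t$ is the parameter of the family (\secref{sec3}). Each lift of the
disk becomes a graph $u=u_k(z,t)$, $v=v_k(z,t)$, so all branches of the curve
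are smooth. By unique factorization, $u_k$ is a unit times a product of some
of the $z-a_j$, and the number of factors is different for different lifts.
Up to a unit, each difference $a_i-a_j$ is the period of the holomorphic
$2$-form over $E$, so all these differences vanish to the same order in $t$.
A direct calculation (\secref{sec2}) then shows that any two of the graphs
cross transversely and that no three meet.

Besides the specialization, which is taken from \cite{B-L} and \cite{C3}, two
of the ideas above have been used before. Bryan and Leung unwound a nodal
fiber to a chain in order to compute Gromov--Witten invariants
\cite[Sec.~5]{B-L}. For the same purpose, Bryan, Katz and Leung related a
nodal curve in a threefold to a contractible chain, which they studied through
the deformations of $A_n$ singularities \cite{BKL}. The relation between the
roots $a_j$ and the periods of vanishing cycles is classical. The
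non-vanishing of the period over $E$ plays the part of the non-split normal
bundle in \cite{C3}. What we believe to be new is the description of the
branches as graphs and the calculation of their intersections.

The one input that is not textbook material is Riemenschneider's theorem on
blowing down in families, which is stated as \thmref{T:BLOWDOWN}.

\medskip\noindent{\bf Conventions.}

\begin{enumerate}
\item The ground field is $\BC$, and neighborhoods are analytic. We write
$\Delta$ for a disk with coordinate $t$, which we shrink freely, and $X_t$ for
the fiber of a family $X\to\Delta$. The order of vanishing of a convergent
series $a\in\BC\{t\}$ is $\ord a$.
\item ``General'' means belonging to a dense Zariski open subset of the moduli
space of K3 surfaces with a primitive ample class of square $2g-2$.
\item A rational curve is an integral curve with normalization $\BP^1$. On a
general K3 surface every curve in the primitive class is integral, so no curve
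is lost by this convention. A curve is nodal if each of its singular points
consists of two smooth branches with distinct tangents.
\end{enumerate}

\section{Degeneration to an Elliptic K3 Surface}\label{sec1}

\subsection{The family of surfaces}

Fix an elliptic K3 surface $S\to\BP^1$ with a section $C$, all of whose
singular fibers are irreducible with one node. A general Weierstrass equation
with coefficients of degrees $8$ and $12$ gives such a surface. If $F$ is the
class of a fiber, then $C^2=-2$, $C\cdot F=1$ and $F^2=0$.

The class $C+gF$ has square $2g-2$, degree $g-2$ on $C$ and degree $1$ on $F$.
So it is primitive, and it is ample for $g\ge 3$ by Nakai's criterion. By
Riemann--Roch and Kodaira vanishing, $\dim|C+gF|=g$. The sums of $C$ and $g$
fibers already form a linear system of this dimension. Hence
\begin{equation}\label{e:system}
\text{every member of $|C+gF|$ is the sum of $C$ and $g$ fibers.}
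\end{equation}

\begin{defn}\label{D:DEG}
A {\it degeneration\/} consists of
\begin{enumerate}
\item a smooth proper family $X\to\Delta$ of K3 surfaces with a relatively
ample line bundle $L$, such that $X_0=S$ and $L_0=\CO_S(C+gF)$;
\item a flat family $Y\subset X$ of curves $Y_t\in|L_t|$, such that $Y_t$ is a
rational curve for $t\ne0$.
\end{enumerate}
\end{defn}

Fix a degeneration. Our aim is to show that $Y_t$ is nodal for small $t\ne0$.

Since $X\to\Delta$ is differentiably trivial, we may identify the groups
$H_2(X_t,\BZ)$, $H_2(X,\BZ)$ and $H_2(S,\BZ)$. Choose a nowhere vanishing
relative holomorphic $2$-form $\sigma$ on $X$, and define a holomorphic
function on $\Delta$ by
\[
\lambda(t)=\int_F\sigma_t .
\]

\begin{lem}\label{L:LAMBDA}
We have $\lambda(t)\ne0$ for $t\ne0$.
\end{lem}

\begin{proof}
Suppose that $\lambda(t)=0$ for some $t\neq 0$. Then $F$ is a divisor class on
$X_t$ by the Lefschetz $(1,1)$ theorem. Since $F^2=0$ and $L_t\cdot F=1$,
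Riemann--Roch gives a pencil in $|F|$. Its members have degree one with
respect to the ample bundle $L_t$, so they are integral, and they are pairwise
disjoint because $F^2=0$. The pencil therefore defines a morphism
$X_t\to\BP^1$, which has degree one on $Y_t$. This forces $Y_t\cong\BP^1$,
whereas $Y_t$ has arithmetic genus $g$.
\end{proof}

\subsection{Limiting rational curves}

We next parameterize $Y$ by a blowup of a ruled surface.

\begin{prop}\label{P:PARAM}
There are a smooth $\BP^1$-fibration $Q\to\Delta$, a sequence $\beta:M\to Q$
of blowups at points over $t=0$, and a proper surjective morphism $f:M\to Y$
over $\Delta$ with the following properties.
\begin{enumerate}
\item The proper transform $C'\subset M$ of $Q_0$ is mapped isomorphically
onto $C$ by $f$. We use this to identify $Q_0$ with $C$.
\item If $E$ is a fiber of $S\to\BP^1$ and $p=C\cap E$, then
$f^{-1}(E)=\beta^{-1}(p)$.
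\end{enumerate}
In particular, every fiber $E$ contained in $Y_0$ is a nodal fiber.
\end{prop}

\begin{proof}
Let $f:M\to Y$ be the minimal resolution of the normalization of $Y$. After
shrinking $\Delta$, the fiber $M_t$ is the normalization $\BP^1$ of $Y_t$ for
$t\ne0$. Thus $M_0$ is connected and $K_M\cdot M_0=-2$. By \eqref{e:system},
the map $Y\to\Delta$ is smooth at a general point of $C$. So exactly one
component $C'$ of $M_0$ dominates $C$. It has multiplicity one in $M_0$ and
maps isomorphically onto $C$.

Suppose that $M_0$ is reducible. Then each of its components $G$ has $G^2<0$.
By adjunction $K_M\cdot G\ge-1$, with equality only if $G$ is a $(-1)$-curve.
As $C'$ has multiplicity one and $K_M\cdot M_0=-2$, some component other than
$C'$ is a $(-1)$-curve. Contract it and repeat. We end with $\beta:M\to Q$,
where $Q_0$ is the image of $C'$. This fiber is integral of arithmetic genus
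zero, so $Q\to\Delta$ is a smooth $\BP^1$-fibration and (1) holds.

By \eqref{e:system}, each component of $M_0$ other than $C'$ is mapped into a
fiber of $S\to\BP^1$. The set $\beta^{-1}(p)$ is connected and its image
contains $p$, so it is mapped into the fiber through $p$. The sets
$\beta^{-1}(p)$, $p\in C$, cover $M_0$, and (2) follows. Finally, a fiber
$E\subset Y_0$ is dominated by an exceptional curve of $\beta$, so it is not a
smooth elliptic curve.
\end{proof}

\section{Graphs in a Deformation of an $A_{n-1}$ Singularity}\label{sec2}

This section contains the local calculation and is independent of
\secref{sec1}. Let $a_1,\dots,a_n\in\BC\{t\}$ vanish at $t=0$, and put
\[
P(z,t)=\prod_{j=1}^n\bigl(z-a_j(t)\bigr),\qquad
W=\{uv=P(z,t)\}\subset\BC^4_{uvzt}.
\]
A {\it graph of degree $k$\/} in $W$ is a surface germ
\[
\Gamma_k=\{u=u_k(z,t),\ v=v_k(z,t)\},
\]
where $u_kv_k=P$ in $\BC\{z,t\}$ and $u_k(z,0)$ vanishes to order exactly $k$
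at $z=0$.

\begin{thm}\label{T:GRAPH}
Suppose that there is an integer $\alpha$ with $\ord(a_i-a_j)=\alpha$ for all
$i\ne j$. Let $K\subset\{1,\dots,n-1\}$, and for each $k\in K$ let $\Gamma_k$
be a graph of degree $k$. Then, in some neighborhood of the origin, the fibers
of $\bigcup_{k\in K}\Gamma_k$ over $t\ne0$ are nodal.
\end{thm}

\begin{proof}
The fibers of each $\Gamma_k$ are smooth. We must show that for $t\ne0$ any
two of them have distinct tangents wherever they meet, and that no three have
a common point.

After replacing $z$ by $z-a_1(t)$, we have
$a_j=c_jt^\alpha+O(t^{\alpha+1})$ with $c_1,\dots,c_n$ distinct. By unique
factorization in $\BC\{z,t\}$,
\[
u_k=(\text{unit})\prod_{j\in I_k}(z-a_j),\qquad
v_k=(\text{unit})\prod_{j\notin I_k}(z-a_j)
\]
for some subset $I_k\subset\{1,\dots,n\}$ with $k$ elements.

\medskip
\noindent\underline{Two graphs}
\medskip

Let $k<l$ be in $K$. Put $J=I_k\setminus I_l$ and $r=|J|$, so that
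$I_l\setminus I_k$ has $r+l-k$ elements. Define
\[
A=\prod_{j\in J}(z-a_j),\qquad
B=\frac{Au_l}{u_k}=(\text{unit})\prod_{j\in I_l\setminus I_k}(z-a_j).
\]
Since $u_kv_k=u_lv_l$, we have
\[
u_k-u_l=\frac{u_k}{A}\,(A-B),\qquad v_l-v_k=\frac{v_l}{A}\,(A-B).
\]
Up to units, $u_k/A$ is the product of the $z-a_j$ with $j\in I_k\cap I_l$,
and $v_l/A$ is the product of those with $j\notin I_k\cup I_l$. These two
functions have no common zero with $t\ne0$. So for $t\ne0$ the fibers of
$\Gamma_k$ and $\Gamma_l$ meet exactly over the zeros of $A-B$, and they have
distinct tangents if the zero is simple in $z$.

The function $(A-B)(z,0)$ vanishes to order $r$. By Weierstrass preparation,
$A-B$ is a unit times a monic polynomial of degree $r$ in $z$. To find its
roots, substitute $z=t^\alpha\zeta$. Since $B$ has more than $r$ linear
factors,
\[
t^{-r\alpha}(A-B)(t^\alpha\zeta,t)=\prod_{j\in J}(\zeta-c_j)+O(t).
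\]
The implicit function theorem now gives $r$ distinct roots
\[
b_j=c_jt^\alpha+O(t^{\alpha+1})\in\BC\{t\},\qquad j\in J.
\]
These are all the roots, and they are simple for small $t\ne0$.

\medskip
\noindent\underline{Three graphs}
\medskip

Let $b_j$ be one of these roots. Then $\ord(b_j-a_i)=\alpha$ for all $i\ne j$.
Comparing orders in $A(b_j,t)=B(b_j,t)$, we obtain
\[
\ord(b_j-a_j)+(r-1)\alpha=(r+l-k)\alpha .
\]
Hence $\ord(b_j-a_j)=(l-k+1)\alpha$ and
\[
\ord P(b_j,t)=(n+l-k)\alpha .
\]
Thus the series $b_j$ determines $l-k$. If $k<l<l'$ are in $K$, the finitely
many roots belonging to the pair $(k,l)$ are therefore different, as series,
from those belonging to $(k,l')$. So they take different values for small
$t\ne0$, and the fibers of $\Gamma_k$, $\Gamma_l$ and $\Gamma_{l'}$ have no
common point.
\end{proof}

\section{Deformation around a Nodal Fiber}\label{sec3}

We return to the degeneration of \secref{sec1}. The main result of this
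section is as follows.

\begin{thm}\label{T:FIBER}
Let $E$ be a fiber of $S\to\BP^1$ contained in $Y_0$, and let $y\in E$. Then
$y$ has a neighborhood in $X$ in which $Y_t$ is nodal for every $t\ne0$.
\end{thm}

We prove it by reducing to \thmref{T:GRAPH}.

\subsection{Unwinding the Fiber}

By \propref{P:PARAM}, $E$ is a rational curve with one node. Choose an open
neighborhood $U$ of $E$ in $X$ which deformation retracts onto $E$. Then
$\pi_1(U)=\BZ$, and $H_2(U,\BZ)$ is generated by $E$. Consequently,
\begin{equation}\label{e:cycles}
\text{every $2$-cycle in $U\cap X_t$ has class $dF$ in $X_t$, for some
$d\in\BZ$.}
\end{equation}

Let $\rho:\wt U\to U$ be the universal cover. The preimage of $E$ is an
infinite chain $\bigcup_{k\in\BZ}E_k$ of smooth rational curves, and a
generator $\tau$ of the deck group sends $E_k$ to $E_{k+1}$. The surface
$\wt U_0$ has trivial canonical bundle, so $E_k^2=-2$ on it.

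Let $p=C\cap E$ and $T=f^{-1}(E)=\beta^{-1}(p)$, and let $p'$ be the point of
$C'$ over $p$. Let $D\subset Q$ be a ball around $p$, so small that
$N=\beta^{-1}(D)$ is mapped into $U$ by $f$. Being an iterated blowup of a
ball, $N$ is simply connected. Hence $f|_N$ lifts to $\wt U$. Since $p$ is a
smooth point of $E$, we may number the lifts as
\[
f_k=\tau^k\circ f_0:N\to\wt U,\qquad f_k(p')\in E_k .
\]
The curve $f_k(C'\cap N)$ is a lift of a piece of $C$. It crosses $E_k$
transversely at $f_k(p')$, which lies on no other component of the chain.

Choose $\wt y\in\wt U$ over $y$, and let
\[
K=\{k\in\BZ:\wt y\in f_k(T)\}.
\]
This set is finite, because $f_0(T)$ is compact and so meets only finitely
many components of the chain.

\begin{lem}\label{L:BRANCH}
However small $D$ is, the sets $\rho^{-1}(Y)$ and $\bigcup_{k\in K}f_k(N)$
coincide near $\wt y$.
\end{lem}

\begin{proof}
The second set is contained in the first. Conversely, let
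$x_i\in\rho^{-1}(Y)$ converge to $\wt y$, and write $\rho(x_i)=f(q_i)$. As $f$
is proper, we may pass to a subsequence such that $q_i$ converges to a point
$q\in f^{-1}(y)\subset T$. Then $f_k(q)=\wt y$ for some $k\in K$. The points
$f_k(q_i)$ and $x_i$ both converge to $\wt y$ and have the same image under
$\rho$. So they are equal for large $i$.
\end{proof}

Replacing $\wt y$ by a translate and taking $n$ large, we may assume that
\[
f_k(T)\subset E_2\cup\dots\cup E_{n-2}\quad\text{for all }k\in K .
\]
In particular, $K\subset\{2,\dots,n-2\}$. Put $Z=E_1\cup\dots\cup E_{n-1}$.

\subsection{Contraction of the Chain}

On the surface $\wt U_0$, the chain $Z$ is the exceptional curve of the
minimal resolution of an $A_{n-1}$ singularity. The following theorem extends
the contraction to the family. It is due to Riemenschneider \cite{R}; see also
\cite[Theorem 1.4]{W} and \cite[(11.4)]{K-M}.

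\begin{thm}\label{T:BLOWDOWN}
Consider a smooth family of surfaces over $\Delta$, not necessarily proper.
Suppose that its central fiber contains the exceptional curve $Z$ of a
resolution of a rational surface singularity $(W_0,o)$. Then there are a
neighborhood $V$ of $Z$ in the total space, a flat deformation $W\to\Delta$ of
$(W_0,o)$, and a proper morphism $\varphi:V\to W$ over $\Delta$, such that
$\varphi_*\CO_V=\CO_W$ and $V_0\to W_0$ is the given resolution.
\end{thm}

Apply this to $Z\subset\wt U$. By the form of the versal deformation of
$A_{n-1}$, we may take $W$ to be a neighborhood of the origin $o$ in a
hypersurface
\[
uv=P(z,t),
\]
where $P\in\BC\{t\}[z]$ is monic of degree $n$ and $P(z,0)=z^n$.

The minimal resolution of $uv=z^n$ is covered by the charts
\[
u=\xi^k\eta^{k+1},\quad v=\xi^{n-k}\eta^{n-k-1},\quad z=\xi\eta
\qquad(0\le k\le n-1).
\]
After interchanging $u$ and $v$ if necessary, $E_k$ is given by $\xi=0$ in the
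$k$-th chart. For $k\in K$, the point $f_k(p')$ lies in this chart and has
$\eta\ne0$. So, as functions on the curve $f_k(C'\cap N)$,
\begin{equation}\label{e:orders}
\text{$z$ vanishes to order $1$ and $u$ to order $k$ at $f_k(p')$.}
\end{equation}

\begin{prop}\label{P:MODEL}
After shrinking $W$ and $D$, the following hold.
\begin{enumerate}
\item The map $\varphi:V\setminus Z\to W\setminus\{o\}$ is an isomorphism.
\item For each $k\in K$, the surface $\Gamma_k=\varphi(f_k(N))$ is a graph of
degree $k$ in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $V_t$ contains a compact curve for some $t\ne0$. By
\eqref{e:cycles}, its image in $X_t$ has class $dF$, and $d\ne0$ since $L_t$
is ample. The integral of $\sigma_t$ over a curve is zero, so $d\lambda(t)=0$.
This contradicts \lemref{L:LAMBDA}. The fibers of $\varphi$ near $o$ have
dimension at most one by semicontinuity, so $\varphi$ is finite over
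$W\setminus\{o\}$. Together with $\varphi_*\CO_V=\CO_W$, this gives (1).

Let $k\in K$. Since $f_k(T)\subset Z$, we have $f_k(N)\subset V$ for $D$
small, and $\varphi\circ f_k$ sends $T$ to $o$. So $\varphi\circ f_k$ descends
to a continuous map $\psi_k:D\to W$. This map is holomorphic away from $p$,
and hence everywhere. By \eqref{e:orders}, the restrictions of $z\circ\psi_k$
and $u\circ\psi_k$ to $Q_0$ vanish at $p$ to orders $1$ and $k$. As
$Q\to\Delta$ is smooth, it follows that $z\circ\psi_k$ and $t$ are local
coordinates on $Q$ at $p$. In these coordinates
\[
\psi_k(z,t)=\bigl(u_k(z,t),\,v_k(z,t),\,z,\,t\bigr),
\]
where $u_kv_k=P$ and $u_k(z,0)$ vanishes to order $k$. This is (2).
\end{proof}

\subsection{Periods of the Vanishing Cycles}

The surface $M$ is not needed any further. We make a base change
$t\mapsto t^e$ so that
\[
P(z,t)=\prod_{j=1}^n\bigl(z-a_j(t)\bigr),\qquad a_j\in\BC\{t\},
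\]
and we keep the same names for the pullbacks of $X$, $Y$, $U$, $V$, $W$,
$\Gamma_k$, $\sigma$ and $\lambda$. The fibers are unchanged, each $\Gamma_k$
is still a graph of degree $k$, and $\varphi$ is still an isomorphism away
from $Z$.

\begin{prop}\label{P:ROOTS}
We have $\ord(a_i-a_j)=\ord\lambda<\infty$ for all $i\ne j$.
\end{prop}

\begin{proof}
For $t\ne0$ the surface $W_t\cong V_t$ is smooth, so the numbers
$a_1(t),\dots,a_n(t)$ are distinct.

On $W\setminus\{o\}\cong V\setminus Z$ there are two nowhere vanishing
relative $2$-forms, namely $\rho^*\sigma$ and the Poincar\'e residue
$du\wedge dz/u$. Write
\[
\rho^*\sigma=h\,\frac{du\wedge dz}{u}.
\]
The threefold $W$ is a hypersurface which is smooth away from $o$, so it is
normal. Hence $h$ and $1/h$ both extend across $o$, and $h(o)\ne0$. Represent
$h$ by a convergent series $\sum h_{rs}(z,t)u^rv^s$. The mean value of $h$ on
the circle $|u|=|v|$ in the conic $uv=P(z,t)$ is
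\[
H(z,t)=\sum_{r\ge0}h_{rr}(z,t)P(z,t)^r .
\]
This function is holomorphic near the origin, and $H(0,0)=h(o)\ne0$.

Fix $i\ne j$. For small $t\ne0$, join $a_i(t)$ to $a_j(t)$ by an embedded arc
near $z=0$ which avoids the other roots. Over this arc the circles $|u|=|v|$
shrink to points at the two ends, so they sweep out a sphere
$\gamma\subset W_t$. Orient $\gamma$ suitably and integrate over the circles
first. This gives
\[
\int_\gamma\rho^*\sigma_t=\mu(t),\qquad\text{where}\quad
\mu(t)=2\pi\sqrt{-1}\int_{a_i(t)}^{a_j(t)}H(z,t)\,dz .
\]
Since $H(0,0)\ne0$, the function $\mu$ is the product of $a_j-a_i$ and a unit
of $\BC\{t\}$.

On the other hand, $\rho$ maps $\varphi^{-1}(\gamma)$ to a $2$-cycle in
$U\cap X_t$. By \eqref{e:cycles}, $\mu(t)$ is an integer multiple of
$\lambda(t)$. By \lemref{L:LAMBDA}, the quotient $\mu/\lambda$ is thus a
holomorphic function on the punctured disk with integer values. So it is
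constant, and the constant is nonzero because $a_i\ne a_j$. Therefore
$\ord(a_i-a_j)=\ord\mu=\ord\lambda$.
\end{proof}

\begin{proof}[Proof of \thmref{T:FIBER}]
By Propositions \ref{P:MODEL} and \ref{P:ROOTS}, the graphs $\Gamma_k$,
$k\in K$, satisfy the hypotheses of \thmref{T:GRAPH} with
$\alpha=\ord\lambda$. So the fibers of $\bigcup_{k\in K}\Gamma_k$ over $t\ne0$
are nodal in some neighborhood $\Omega$ of $o$. The set $\varphi^{-1}(\Omega)$
is a neighborhood of $\wt y$, and $\varphi$ is an isomorphism over $t\ne0$. By
\lemref{L:BRANCH}, the curves $\rho^{-1}(Y_t)$, $t\ne0$, are therefore nodal
in a fixed neighborhood of $\wt y$. As $\rho$ is a local isomorphism, the
theorem follows.
\end{proof}

\subsection{End of the Proof of \thmref{T:NOD}}

Consider any degeneration. By \eqref{e:system}, a point of $Y_0$ either lies
on a fiber contained in $Y_0$ or is a smooth point of $Y_0$. In the first case
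\thmref{T:FIBER} applies, and in the second $Y\to\Delta$ is smooth near the
point. Since $Y\to\Delta$ is proper, we conclude that
\begin{equation}\label{e:nodal}
\text{in every degeneration, $Y_t$ is nodal for small $t\ne0$.}
\end{equation}

Primitively polarized K3 surfaces of genus $g$ form a smooth irreducible
Deligne--Mumford stack \cite[Chapters 5 and 6]{H}. Choose an irreducible
variety $\CB$, \'etale over this stack, which carries a family of K3 surfaces
with a polarizing line bundle and has a point $0$ with fiber $(S,C+gF)$. Let
$\CP\to\CB$ be the $\BP^g$-bundle of curves in the polarizing class. The
rational curves which are not nodal form a constructible subset
$\Sigma\subset\CP$.

Suppose that the closure $\overline\Sigma$ meets the fiber of $\CP$ over $0$.
Then there is a holomorphic map $\Delta\to\CP$ which sends the origin into
that fiber and the punctured disk into $\Sigma$. Pulling back the universal
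surface and the universal curve, we obtain a degeneration in the sense of
Definition \ref{D:DEG} which violates \eqref{e:nodal}.

So the image of $\overline\Sigma$ in $\CB$ does not contain $0$. This image is
closed, since $\CP\to\CB$ is proper. Its complement is a nonempty Zariski open
subset of $\CB$, and it maps onto a dense open subset of the moduli space. On
each surface in this subset, every rational curve in the primitive class is
nodal. This proves \thmref{T:NOD}. \qed

\end{document}
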